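\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\Diamond$}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GF}{\mathrm{GF}}
\title{\bf Commuting pairs and the last case\\ of the $k(GV)$--problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The last case of the $k(GV)$--problem to be settled concerns modules in characteristic 5
which are induced from dimension two. It was solved by Gluck, Magaard, Riese and Schmid,
and Keller later found a shorter proof. We give a simpler one by counting commuting pairs
of elements together with a vector fixed by both. The main estimate comes from Lagrange's
theorem in $\GL(2,5)$ and does not depend on the orders of the elements. The subnormality
and minimality hypotheses of Keller's theorem are not needed.
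\end{abstract}

\section{Introduction and notation}

Let $V$ be a finite faithful module for a finite group $G$, of characteristic $p$ prime to
$|G|$. The $k(GV)$--problem asks for a proof that the semidirect product $GV$ has at most
$|V|$ conjugacy classes. By Nagao \cite{nagao} this amounts to Brauer's $k(B)$--problem for
$p$--solvable groups. After much work (see e.g.\ \cite{knoerr}, \cite{rt}, \cite{rs}, and the
book \cite{schmid}), there remained a family of modules for $p=5$ which are induced from a
module of order 25. These were dealt with by Gluck, Magaard, Riese and Schmid \cite{gmrs}, and
then more briefly by Keller \cite[Theorem C]{keller}. Here we give a simple proof of
Keller's theorem in the following stronger form.

{\bf Theorem A.} {\it Let $G$ be a finite $5'$--group and $V$ a faithful $\GF(5)G$--module.
Suppose that $V=V_1\oplus\ldots\oplus V_n$ for two--dimensional subspaces $V_i$ which are
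permuted by $G$. Then
\[k(GV)\ \leq\ |V|.\]
In particular, this holds whenever $V$ is induced from a module $W$ of order $25$ of a
subgroup $G_1$ of $G$.}

(See \ref{main} below.)

In \cite{keller} it is assumed in addition that $G_1/C_{G_1}(W)$ is isomorphic to a nontrivial
subnormal subgroup of a 5--complement of $\GL(2,5)$, and that the inequality holds for smaller
pairs. Theorem A is of course contained in the full $k(GV)$--theorem, so what is new is the proof.

Let $H=N_G(V_1)$, and let $N$ be the kernel of the action of $G$ on $\{V_1,\ldots,V_n\}$.
Keller bounds $k(GV)$ by $k(HV)$ plus an error term, and gets $k(HV)\leq\frac45|V|$ from his
extra hypotheses. The error term involves the number of classes of $NV$ fixed by an element of
$G$, and most of the work goes into estimating this number. That takes a series of lemmas on
subgroups of direct products \cite[Sections 2 and 4]{keller}, followed by an analysis of the
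possible groups $N$ for cycles of lengths 2 and 3 \cite[6.1]{keller}.

We keep Keller's plan of comparing $G$ with $H$ and summing over $G/N$, but count different
objects. For subsets $X,Y$ of $G$ put
\[t(X,Y)\ =\ |\{(a,b,v)\in X\times Y\times V\ |\ ab=ba,\ v^a=v^b=v\}|.\]
All the estimates for fixed classes are then replaced by one lemma, whose proof requires no
information on the structure of $N$.

{\bf Lemma B.} {\it In the situation of Theorem A, let $x,y\in G$, and suppose that
$\langle x,y\rangle$ moves exactly $m$ of the $V_i$. Then}
\[t(xN,yN)\ \leq\ (5/9)^m\,|N|\,|V|.\]
(See \ref{cosets} below.)

Our second change is to estimate $2k(GV)-k(HV)$ rather than $k(GV)-k(HV)$. Only pairs which
move at least $n-1$ of the $V_i$ contribute positively to this difference, and for these Lemma B
is strong enough. Moreover, all we need to know about $H$ is $k(HV)\leq|V|$, which holds by
induction.

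Several ingredients come from earlier work. The coset argument in \ref{count}(b) goes back to
Nagao \cite{nagao} and Gallagher \cite{gallagher}. An element centralized by a cyclic
permutation of direct factors is determined by one of its components, and this is the idea
behind \cite[2.3]{keller}. There it gives a factor $96\cdot25=2400$ for each cycle, whereas in
our count it gives 192. That $k(HV)$ counts most contributions to $k(GV)$ more than once is
exploited in \cite[3.2]{keller}, where character theory yields the coefficient $\frac{n}{n+1}$
in place of our $\frac12$. Weighting by numbers of fixed points is familiar from the study of
derangements, see e.g.\ \cite{cc}.

All groups and modules are finite, and $k(G)$ is the number of conjugacy classes of $G$. Thus
$G$ has $|G|k(G)$ ordered commuting pairs. We use the elementary inequality
$k(G)\leq k(G/M)k(M)$ for $M\unlhd G$ (see \cite{nagao}, \cite{gallagher}). If $V=P\oplus Q$ for
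submodules $P,Q$ and $K=C_G(P)$, then $KQ\unlhd GV$, and so
\begin{equation}\label{split}
k(GV)\ \leq\ k((G/K)P)\cdot k(KQ).
\end{equation}
Here $G/K$ is faithful on $P$, and $K$ is faithful on $Q$ if $G$ is faithful on $V$.
The only deep result we quote is one on which \cite{keller} also relies:
\begin{equation}\label{perm}
k(S)\ \leq\ 3^{(n-1)/2}\quad\mbox{for every subgroup $S$ of $S_n$, if } n\geq3.
\end{equation}
This is Mar\'oti's theorem \cite[Theorem 1.1]{maroti}. We need it only for $5'$--groups, for which
it is due to Riese and Schmid \cite{rs}.

\section{On commuting pairs fixing a vector}

Clearly $t(X,Y)=t(Y,X)$. We need two more properties of $t$.

\begin{lemma}\label{count}
Let $V$ be a $G$--module of characteristic $p$ not dividing $|G|$, and let $U\leq G$.\\
(a) $t(U,U)=|U|\,k(UV)$.\\
(b) $t(X,yU)\leq t(X,U)$ for all $X\subseteq G$ and $y\in G$.
\end{lemma}

\begin{proof}
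(a) Sorting the classes of $UV$ by their $p$--parts gives the standard formula
$k(UV)=\sum_v k(C_U(v))$, where $v$ runs over representatives of the $U$--orbits on $V$. Hence
\[|U|\,k(UV)\ =\ \sum_{v\in V}|C_U(v)|\,k(C_U(v))\ =\ t(U,U).\]
(b) Fix $a\in X$ and $v\in C_V(a)$, and put $C=C_G(a)\cap C_G(v)$. The set $yU\cap C$ of admissible
elements $b$ is empty or a coset of $U\cap C$, so $|yU\cap C|\leq|U\cap C|$. Now sum over $a$ and $v$.
\end{proof}

Next we look at a single summand. Part (b) of the following lemma is the case $n=1$ of Theorem A.
It is immediate from Kn\"orr's theorem \cite{knoerr} that the $k(GV)$--inequality holds when some
vector has an abelian centralizer, but we check it directly.

\begin{lemma}\label{plane}
Let $U$ be a $5'$--subgroup of $\GL(2,5)$, and let $W$ be the natural module.\\
(a) There are at most $192$ pairs $(u,w)\in U\times W$ with $w^u=w$.\\
(b) $k(UW)\leq25$.
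\end{lemma}

\begin{proof}
(a) The group $\GL(2,5)$ has order 480, and the stabilizer of a nonzero vector has order 20.
So $|U|\leq96$, and $|C_U(w)|\leq4$ for $w\neq0$. Hence there are at most $96+24\cdot4=192$ pairs.

(b) Let $Z$ be the group of scalars in $U$. Then $U/Z$ is a $5'$--subgroup of
$\mathrm{PGL}(2,5)\cong S_5$, so it embeds in $S_4$ or $S_3\times S_2$. Thus either $U/Z$ is $A_4$ or
$S_4$, or it has a cyclic subgroup of index at most 2, whose preimage in $U$ is abelian.

An abelian group $A$ acts fixed point freely on a faithful irreducible module $P$, so that
$k(AP)=|A|+(|P|-1)/|A|\leq|P|$. By (\ref{split}) and Maschke's theorem, this proves (b) for abelian $U$.

Suppose that $U$ is nonabelian with an abelian subgroup $A$ of index 2. Each $a\in U-A$ fixes at
most four nonzero vectors, and $C_A(a)\leq Z(U)=Z$. So $a$ occurs in at most eight of the triples
$(a,b,w)$ counted by $t(U-A,A)$: at most four with $w=0$, and at most four with $w\neq0$, which
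forces $b=1$. By \ref{count},
\[|U|\,k(UW)\ \leq\ t(A,A)+3\,t(U-A,A)\ \leq\ 25|A|+24|A|\ <\ 25|U|.\]

Finally let $U/Z$ be $A_4$ or $S_4$. A Klein four--subgroup of $\GL(2,5)$ is diagonalizable and
hence contains $-1$, so $|Z|\in\{2,4\}$. Each nonzero vector lies in at most 16 of the triples
counted by $t(U,U)$, and thus
\[k(UW)\ \leq\ k(U)+\frac{24\cdot16}{|U|}\ \leq\ |Z|\,k(U/Z)+\frac{384}{|U|}.\]
For $|Z|=2,4$ the right hand side is $8+16$, $16+8$ in the case of $A_4$, and $10+8$, $20+4$ in the
case of $S_4$.
\end{proof}

\section{On the number of triples in a pair of cosets}

We now prove Lemma B. For the sake of the induction, $N$ is allowed to be smaller than the kernel
of the permutation action.

\begin{lemma}\label{cosets}
Let $G$ and $V=V_1\oplus\ldots\oplus V_n$ be as in Theorem A, and let $N\unlhd G$ normalize every
$V_i$. Let $x,y\in G$, and let $m$ be the number of $V_i$ not normalized by $\langle x,y\rangle$. Then
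\[t(xN,yN)\ \leq\ (5/9)^m\,|N|\,|V|.\]
\end{lemma}

\begin{proof}
We use induction on $n$. We may assume that $G=\langle x,y\rangle N$ and that $t(xN,yN)>0$. After
changing the coset representatives we then have $xy=yx$.

If $n=1$, then $m=0$, and \ref{count} and \ref{plane}(b) give
\[t(xN,yN)\ \leq\ t(xN,N)\ \leq\ t(N,N)\ \leq\ |N|\,|V|.\]

Next suppose that $n>1$ and that $G$ is transitive on the $V_i$, so that $m=n$. A transitive abelian
permutation group is regular, so by symmetry we may assume that $x$ moves every $V_i$. Choose one
summand from each cycle of $x$, say $V_1,\ldots,V_c$, where $c\leq n/2$. Fix $a\in xN$, and consider
the triples $(a,b,v)$ counted by $t(xN,N)$. Note that $a$ has the same cycles as $x$. As $v^a=v$, the
vector $v$ is determined by its components $v_1,\ldots,v_c$. As $b$ commutes with $a$ and $V$ is
faithful, $b$ is determined by its restrictions $b_1,\ldots,b_c$ to $V_1,\ldots,V_c$. Moreover $b_i$
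fixes $v_i$, so \ref{plane}(a), applied to $N/C_N(V_i)$, leaves at most 192 choices for each pair
$(b_i,v_i)$. Since $192<(125/9)^2$, we obtain with \ref{count}(b) that
\[t(xN,yN)\ \leq\ t(xN,N)\ \leq\ 192^{n/2}\,|N|\ \leq\ (5/9)^n\,|N|\,|V|.\]

Finally suppose that $G$ is intransitive. Write $V=P\oplus Q$, where $P$ and $Q$ are nonzero
$G$--invariant sums of some of the $V_i$, and accordingly $m=m_P+m_Q$. Put $K=C_N(P)\unlhd G$. By
induction, the triples counted by $t(xN,yN)$ induce at most
\[(5/9)^{m_P}\,|N/K|\,|P|\]
different triples on $P$. Those which induce the same triple on $P$ as a given one $(a,b,v)$ lie in
$aK\times bK\times V$, and they are determined by the triples they induce on $Q$. Now $K$ is faithful
on $Q$, and $a,b$ permute the $V_i$ as $x,y$ do. So by induction there are at most
\[(5/9)^{m_Q}\,|K|\,|Q|\]
of them. The product of these two bounds is the one asserted.
\end{proof}

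\section{The induced modules in characteristic 5}

It remains to sum the estimate of \ref{cosets} over the commuting pairs of $G/N$.

\begin{theorem}\label{main}
Let $G$ be a $5'$--group and $V=V_1\oplus\ldots\oplus V_n$ a faithful $\GF(5)G$--module, where the
$V_i$ are two--dimensional subspaces permuted by $G$. Then $k(GV)\leq|V|$.
\end{theorem}

\begin{proof}
We use induction on $n$. By \ref{plane}(b) we may assume that $n\geq2$. By (\ref{split}) and induction,
$k(UV)\leq|V|$ for every $U\leq G$ which is intransitive on the $V_i$. So we may assume that $G$ is
transitive, and for $H=N_G(V_1)$ we know that $k(HV)\leq|V|$.

Let $N$ be the kernel of the action of $G$ on $\{V_1,\ldots,V_n\}$, and put $S=G/N\leq S_n$. For cosets
$X,Y\in S$ let $f(X,Y)$ be the number of $V_i$ fixed by both. Applying \ref{count}(a) to $G$ and to the
$n$ subgroups $H_i=N_G(V_i)$, which are conjugate to $H$ and of index $n$, we get
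\begin{align*}
|G|\,k(GV)\ &=\ \sum_{X,Y\in S}t(X,Y),\\
|G|\,k(HV)\ &=\ \sum_{i=1}^n t(H_i,H_i)\ =\ \sum_{X,Y\in S}f(X,Y)\,t(X,Y).
\end{align*}
Therefore
\[|G|\,\bigl(2k(GV)-k(HV)\bigr)\ =\ \sum_{X,Y\in S}\bigl(2-f(X,Y)\bigr)\,t(X,Y).\]
A term on the right can be positive only if $X$ and $Y$ commute in $S$ and $f(X,Y)\leq1$. This excludes
the pair $(N,N)$, so there are at most $|S|k(S)-1$ positive terms. By \ref{cosets}, each of them is at
most $2(5/9)^n|N||V|$; for $f(X,Y)=1$ we use here that $(5/9)^{n-1}\leq2(5/9)^n$. Hence
\begin{equation}\label{final}
2k(GV)\ \leq\ k(HV)+2\left(k(S)-\frac1{|S|}\right)\left(\frac59\right)^n|V|.
\end{equation}
Now
\[2\left(k(S)-\frac1{|S|}\right)\ <\ \left(\frac95\right)^n.\]
Indeed, for $n=2$ the left hand side is $3<3.24$, and for $n=3$ it is at most $17/3<5.832$. For $n\geq4$
it is at most $2\cdot3^{(n-1)/2}$ by (\ref{perm}), and this suffices because
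$2\cdot3^{3/2}<10.4<(9/5)^4$ and $\sqrt3<9/5$. So (\ref{final}) yields
$2k(GV)\leq k(HV)+|V|\leq2|V|$.
\end{proof}

The field and the dimension of the summands entered only through \ref{plane}. So the same proof gives
$k(GV)\leq|V|$ for any faithful coprime module whose summands $V_i$ have order $q$ and are permuted by $G$,
provided that every $U\leq N_G(V_i)/C_G(V_i)$ satisfies $k(UV_i)\leq q$ and
$\sum_{w\in V_i}|C_U(w)|\leq(5q/9)^2$.

\end{document}
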